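# Heteroclinic chains, sharp crises and Wada points in the dissipative bouncing ball model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact mapping of a ball bouncing inelastically on a sinusoidally vibrating wall is studied analytically. For every restitution coefficient, the unstable manifold of each period-one saddle is shown to meet the stable manifolds of all lower saddles and to reach the wall. The only restriction is an explicit inequality that keeps the flights clear of the wall, and it is automatic for reduced accelerations below 1.91. This proves a chain structure that had been conjectured from simulations. Connections in the upward direction appear at a single critical restitution coefficient, never disappear again, and produce chaos. For reduced accelerations up to 1, the stable manifold of the $m$th saddle lies on the common boundary of at least $m$ basins of attraction.

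## I. Introduction

Dissipative systems of low dimension often have several attractors. These can change abruptly in a crisis, when invariant manifolds of saddle orbits come into contact [2]. Crises are usually located numerically. They are hard to order, because in planar maps intersections of manifolds are both created and destroyed as a parameter increases [3].

The bouncing ball is a standard model for such questions. Holmes found horseshoes in its high-bounce approximation [4], and Luck and Mehta described the chattering that ends with the ball stuck to the wall [5]. For the exact elastic model, Marò proved chaos at high velocity and sufficiently strong forcing [6,7]. The general theory of dissipative twist maps describes Birkhoff attractors, their rotation numbers and the breakdown of invariant graphs [8–12]. For a gently driven ball, however, the invariant circle is just the state of rest, and the bouncing orbits lie away from it.

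Livorati, Caldas, Dettmann and Leonel [1] simulated the exact dissipative model. At restitution coefficient $0.8$ they found that the manifolds of the first two period-one saddles are intertwined with each other and with the attractor at the wall. They conjectured that all the saddles form such a chain, and used it to explain the successive destruction of the upper attractors.

Here we prove the existence of this chain for every restitution coefficient (Theorem 1). We then determine when it can also be climbed: each link has exactly one threshold (Theorem 2). Finally we show that the chain forces arbitrarily many basins to share boundary points (Theorem 3). To our knowledge, no earlier result gives these connections for the exact inelastic ball.

The comparison method and the shadowing construction are due to Angenent [13], and were applied to the elastic ball in [6]. Discounted actions are a known tool for conformally symplectic systems [14]. Our area arguments go back to Birkhoff [8], and one estimate adapts Mather's criterion against invariant circles [15]. The main new ingredient is an action that remains well defined through grazing and chattering. Minimizing it gives a descending comparison sequence for all parameter values.

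Section II presents the model and its order properties. Section III A treats the descending chain, Sec. III B the crises and Sec. III C the basins. Section IV contains final remarks.

## II. The model, the mapping and order properties

Gravity and the driving frequency are set to 1. The wall has height $f(t)=\epsilon\cos t$ with $\epsilon>0$, and the restitution coefficient is $\gamma\in(0,1)$. We write $f[s,t]$, $f[s,\tau,t]$, and so on for divided differences.

Given $s<t$, put $T=t-s$. Exactly one free-fall parabola meets the wall at times $s$ and $t$. Its take-off and landing speeds relative to the wall are

$$
u^+(s,t)=\frac T2+f[s,t]-f'(s),\qquad u^-(s,t)=\frac T2-f[s,t]+f'(t).\tag{1}
$$

Its height above the wall is

$$
\begin{aligned}
h(\tau)&=(\tau-s)(t-\tau)\left(\tfrac12+f[s,\tau,t]\right)\\
&=(\tau-s)\left[u^+(s,t)-u^+(s,\tau)\right]=(t-\tau)\left[u^-(s,t)-u^-(\tau,t)\right].
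\end{aligned}\tag{2}
$$

We call $(s,t)$ a *flight* if $h>0$ on $(s,t)$. An *orbit* is a sequence of impact times in which consecutive pairs are flights and

$$
u^+(t_n,t_{n+1})=\gamma\,u^-(t_{n-1},t_n).\tag{3}
$$

This is the complete mapping of [1]. We denote it by $F$ in the variables $(t\bmod 2\pi,\,u)$, where $u$ is the relative take-off speed. From (1),

$$
\partial_tu^+=u^-/T,\qquad \partial_su^-=-u^+/T.\tag{4}
$$

Hence $F$ multiplies the area $u\,du\,dt$ by $\gamma^2$.

We call an integer $k\ge1$ *regular* if

$$
\epsilon<\frac{\pi^2k^2}{\pi k+2}.\tag{5}
$$

This holds whenever $\pi k\ge\epsilon+2$. It holds for all $k\ge1$ when $\epsilon<1.91$, which covers every basin and manifold computed in [1].

One of the intervals $[s,\tau]$, $[\tau,t]$ has length at least $T/2$, so $|f[s,\tau,t]|\le\epsilon(1+4/T)/T$. Therefore, if $k$ is regular, every pair with $T\ge2\pi k$, or slightly less, is a flight, and its speeds $u^\pm$ are bounded away from zero. Some restriction of this kind is needed, since for large $\epsilon$ the low periodic parabolas pass through the wall.

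If $\epsilon\le1$, then $f''>-1$ except at isolated times. Every pair $s<t$ is then a flight with $u^\pm>0$, and $F$ is an analytic diffeomorphism of the annulus $u>0$.

For regular $m$, the sequence $t_n=\theta+2\pi mn$ is an orbit when $\theta$ is a zero of

$$
r_m(\theta)=(1-\gamma)m\pi+(1+\gamma)\epsilon\sin\theta .
$$

Put $q_m=(1-\gamma)m\pi/[(1+\gamma)\epsilon]$. If $q_m<1$, the zeros modulo $2\pi$ are

$$
\alpha_m=-\pi+\arcsin q_m,\qquad \beta_m=-\arcsin q_m .
$$

At either zero, $u^-/T=1/(1+\gamma)$ and $u^+=\gamma u^-$. Linearizing (3) gives determinant $\gamma^2$ and trace $1+\gamma^2-(1+\gamma)^2\epsilon\cos\theta$.

Thus $\alpha_m$ gives a saddle $p_m$. The fixed point $z_m$ given by $\beta_m$ is a sink whenever $\epsilon\le1$. We put $L^m_n=\alpha_m+2\pi mn$ and $L^0_n=-\pi$. We write $p_k\to p_m$ if the unstable manifold $W^u(p_k)$ meets the stable manifold $W^s(p_m)$.

Grazing makes $F$ discontinuous when $\epsilon>1$. To deal with this we introduce

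$$
v^+(s,t)=\max_{s\le\tau\le t}u^+(s,\tau),\qquad v^-(s,t)=\max_{s\le\tau\le t}u^-(\tau,t),
$$

with $u^\pm(s,s)=0$, and with $v^\pm=0$ for $t\le s$. These functions are continuous and nonnegative, and by (2) they equal $u^\pm$ on flights. For any real sequence $x=(x_n)_{n\in\mathbb Z}$ define the residual

$$
R_n(x)=v^+(x_n,x_{n+1})-\gamma\,v^-(x_{n-1},x_n).
$$

We call $x$ a *subsolution*, *supersolution* or *solution* if all $R_n(x)$ are $\ge0$, $\le0$ or $=0$, respectively. Orbits and constant sequences are solutions.

The residual $R_n$ is nondecreasing in $x_{n\pm1}$. Consequently, the maximum of two subsolutions is a subsolution, and the minimum of two supersolutions is a supersolution. All these notions are preserved by shifting the index or adding a multiple of $2\pi$. The differences $x_{n+1}-x_n$ are called *steps*.

**Lemma 1.** *Let $0\le k<m$ be integers, and let $b$ be a supersolution with steps in $[2\pi k,2\pi m]$. If some subsolution lies below $b$, then the supremum $x$ of all such subsolutions is a solution with steps in $[2\pi k,2\pi m]$. The same holds for the infimum of the supersolutions above a subsolution with such steps.*

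We call these the *maximal* and *minimal* solutions. They are orbits if $k$ is regular.

*Proof.* For each subsolution $y\le b$, monotonicity gives $v^+(y_n,x_{n+1})-\gamma v^-(x_{n-1},y_n)\ge0$. Letting $y_n$ approach $x_n$ shows that $R_n(x)\ge0$.

Suppose $R_n(x)>0$. Then $x_n<b_n$, since equality would give $R_n(x)\le R_n(b)\le0$. Raising $x_n$ slightly produces a larger subsolution below $b$, which is impossible.

Finally, the solutions $(x_{n-1}+2\pi k)_n$ and $(x_{n+1}-2\pi m)_n$ lie below $b$, and hence below $x$. This bounds the steps. The second statement is symmetric. ∎

The next lemma shows that these solutions select the saddles.

**Lemma 2.** *Let $j$ be regular with $q_j<1$. Let $x$ be a solution whose phases $\theta_n=x_n-2\pi jn$ are monotone and not all equal.*

*(a) If $\theta_n$ has a finite limit as $n\to-\infty$, this limit is $\alpha_j$ modulo $2\pi$.*

*(b) Suppose that $x$ is the maximal solution below $b$, that $\theta_n$ is nondecreasing, and that $b_n-2\pi jn=b_*\not\equiv\beta_j$ for all large $n$. Then $\theta_n$ tends to $\alpha_j$ modulo $2\pi$ as $n\to+\infty$. The symmetric statement holds for minimal solutions with nonincreasing phases.*

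*Proof.* In both cases the limit $\theta$ exists and is a zero of $r_j$. Suppose that $\theta\equiv\beta_j$, so that $r_j$ increases through zero at $\theta$. For any three consecutive phases near $\theta$, Eq. (4) and the mean value theorem give

$$
R_n=r_j(\theta_n)+A_n(\theta_{n+1}-\theta_n)-B_n(\theta_n-\theta_{n-1}),\tag{6}
$$

where $A_n$ is near $1/(1+\gamma)$ and $B_n$ is near $\gamma^2/(1+\gamma)$. In particular $0<B_n<\gamma A_n$.

(a) For very negative $n$, the term $r_j(\theta_n)$ has the same sign as the increments of $\theta_n$, or vanishes. So (6) gives $|\theta_{n+1}-\theta_n|\le\gamma|\theta_n-\theta_{n-1}|$. Iterating from $-\infty$ shows that $\theta_n$ is constant for very negative $n$. Since $v^+(s,\cdot)$ is strictly increasing near $s+2\pi j$, the recurrence then keeps $\theta_n$ constant for all $n$. This is a contradiction.

(b) Here $b_*>\theta$. Choose $\theta'\in(\theta,b_*)$ close to $\theta$, so that $r_j>0$ on $(\theta,\theta']$. Put $d=(\theta'-\theta)/M$ with $M$ a large integer. Then take $N$ so large that $\theta_{N-1}\ge\theta-d$ and $b$ has phase $b_*$ for $n\ge N$. For $n\ge N$, replace $\theta_n$ by

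$$
\min\{\theta+(n-N)d,\ \theta'\}.
$$

The residual at $N-1$ does not decrease. Along the ramp the residuals are nonnegative by (6). At its upper end and beyond they equal $r_j(\theta')+O(d)>0$. We have built a subsolution below $b$ that exceeds $x$, again a contradiction. For minimal solutions the ramp descends instead. ∎

## III. Results and Discussions

### A. Manifolds and the descending chain

**Theorem 1.** *Let $0<\gamma<1$ and $\epsilon>0$, and let $m$ be regular with $q_m<1$.*

*(i) For every regular $k<m$ we have $p_m\to p_k$, along an orbit whose flight times all lie in $[2\pi k,2\pi m]$.*

*(ii) The manifold $W^u(p_m)$ contains a motion whose relative impact speed falls to zero in finite time, either by chattering or at a grazing impact. If $\epsilon\le1$, this happens by chattering.*

The wall can accelerate the ball at individual impacts, so the descent cannot be obtained impact by impact. We obtain it from an action.

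**Lemma 3.** *There is a subsolution $a$ such that $a_n\le S_n:=-\pi+\min(2\pi mn,0)$ for all $n$, and $a_n\to-\pi$ as $n\to+\infty$.*

*Proof.* Put $w=u^+u^-/T$ on flights and $w=0$ elsewhere, so that $w\ge0$. Define

$$
H(s,t)=\iint_{s<\sigma<\tau<t}w(\sigma,\tau)\,d\sigma\,d\tau .
$$

This is the area of the set of flights contained in $[s,t]$.

By (2), the pair $(s,\tau)$ is a flight exactly when the analytic function $u^+(s,\cdot)$ reaches a strict record at $\tau$. At such points $w=\partial_\tau(u^+)^2/2$, by (4). The same argument applies to $u^-$, so

$$
\int_s^tw(s,\tau)\,d\tau=\tfrac12v^+(s,t)^2,\qquad \int_s^tw(\sigma,t)\,d\sigma=\tfrac12v^-(s,t)^2.\tag{7}
$$

Thus $H$ is $C^1$ on $\mathbb R^2$, with $\partial_sH=-(v^+)^2/2$ and $\partial_tH=(v^-)^2/2$.

The value of $H$ on an interval is at least the sum of its values on disjoint subintervals. On an interval where $\cos t\le0$ we have $f''\ge0$. There every pair is a flight with $u^\pm\ge T/2$, and so $H\ge T^3/24$.

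Consider the action

$$
\mathcal S(x)=\sum_{n\in\mathbb Z}\gamma^{-2n}H(x_n,x_{n+1}).
$$

It is finite at $x=S$. For $N\ge1$, let $K_N$ be the set of sequences $x\le S$ with $x_n=-\pi$ for $n\ge N$ and $\mathcal S(x)\le\mathcal S(S)$.

Take $x\in K_N$. Suppose that $[x_{n_0},-\pi]$ contains $\nu$ disjoint intervals of length $\ell$ on which $\cos t\le0$. Each of them is covered by the intervals $[x_n,x_{n+1}]$ with $n\ge n_0$. Put $\rho=\gamma^{2/3}$. Summing a geometric series shows that, for some $n\ge n_0$, the overlap has length at least $\ell(1-\rho)\rho^{n-n_0}$. Therefore

$$
\mathcal S(S)\ge\mathcal S(x)\ge\nu\,\gamma^{-2n_0}\,\frac{\ell^3(1-\rho)^3}{24}.\tag{8}
$$

With $\ell=\pi$, this bounds each $x_{n_0}$ from below, independently of $N$. With $\nu=1$ and $\ell$ small, it shows that $x_{n_0}\to-\pi$ as $n_0\to\infty$, uniformly in $N$.

The action is lower semicontinuous for coordinatewise convergence. Hence $K_N$ is compact and contains a minimizer $x^N$. For $n<N$ the constraints allow $x^N_n$ to be lowered, so $\partial\mathcal S/\partial x_n\le0$ at $x^N$. This reads

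$$
\gamma^2\,v^-(x^N_{n-1},x^N_n)^2\le v^+(x^N_n,x^N_{n+1})^2,
$$

that is, $R_n(x^N)\ge0$. A subsequential limit as $N\to\infty$ is the required sequence $a$. ∎

*Proof of Theorem 1.* Let $k<m$ be regular or zero, and note that $q_k<q_m$. The sequence $b=\min(L^m,L^k)$ is a supersolution with steps in $[2\pi k,2\pi m]$, and $a\le S\le b$. Let $x$ be the maximal solution below $b$.

The phases $x_n-2\pi mn$ are nonincreasing, not constant, and bounded above by $\alpha_m$. By Lemma 2(a), $x$ leaves $p_m$.

If $k$ is regular, then $x$ is an orbit and $x_n-2\pi kn$ is nondecreasing. By Lemma 2(b), $x$ tends to $p_k$. This proves (i).

If $k=0$, then $x_n$ increases to $-\pi$, because $a\le x\le-\pi$. When all consecutive pairs are flights, $x$ is a chattering motion.

Otherwise, let $(x_n,x_{n+1})$ be the first pair that is not a flight. The ball takes off at time $x_n$ with speed $u=v^+(x_n,x_{n+1})$. If $u=0$, the impact at $x_n$ was grazing. If $u>0$, the maximum defining $v^+$ is first attained at an interior time $\tau$. Then $(x_n,\tau)$ is the actual next flight, and (4) gives $u^-(x_n,\tau)=0$, so it ends in a graze. Grazing is impossible for $\epsilon\le1$. ∎

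The chain therefore needs no crisis to create it. It is present as soon as the saddles exist.

It also explains why the bottom attractor of [1] is special. By an *attractor* we mean a compact, invariant, asymptotically stable set. An attractor that contains $p_m$ must contain $W^u(p_m)$. By Theorem 1, it then contains every lower regular saddle and reaches zero relative speed. So an attractor that stays away from zero relative speed cannot survive contact with $W^s(p_m)$.

### B. Crises and the ascending chain

We now fix $\epsilon$ and vary $\gamma$. For regular $k$, let $\gamma_k$ be the infimum of the values $\gamma\in(0,1)$ for which $q_{k+1}<1$ and $p_k\to p_{k+1}$. If there are none, put $\gamma_k=1$. For $m>k$ put

$$
\Gamma_{km}=\max_{k\le j<m}\gamma_j .
$$

**Theorem 2.** *Let $k$ be regular and $m>k$.*

*(i) If $\gamma>\Gamma_{km}$, then $p_k\to p_m$. If $\gamma<\Gamma_{km}$ and $q_m<1$, then $p_k$ has a neighbourhood from which no motion converges to $p_m$ or $z_m$.*

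*(ii) If $\gamma>\gamma_k$, both $p_k$ and $p_{k+1}$ have homoclinic orbits. Moreover, $F$ has positive topological entropy on the compact set of orbits with flight times in $[2\pi k,2\pi(k+1)]$.*

*(iii) The threshold satisfies*

$$
\frac{(k+1)\pi-\epsilon}{(k+1)\pi+\epsilon}\le\gamma_k\le\frac{(k+1)\pi-\epsilon}{k\pi+\epsilon},\tag{9}
$$

*and $\gamma_k<1$ whenever $\epsilon>1/\left[2-(\pi k)^{-2}\right]$.*

In particular, for $0.53\le\epsilon<1.91$ every link of the chain undergoes its crisis at some $\gamma<1$. The proof rests on the following criterion.

**Lemma 4.** *Let $k$ be regular, $m>k$ and $q_m<1$. Then $p_k\to p_m$ if and only if some supersolution $y$ satisfies*

$$
y_n\ge\max(2\pi kn,\,2\pi mn)-C\quad\text{for all }n\tag{10}
$$

*with a constant $C$. The connection can then be chosen with steps in $[2\pi k,2\pi m]$.*

*Proof.* A connecting orbit is itself a solution satisfying (10).

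Conversely, add a multiple of $2\pi$ to $y$ so that it lies above the subsolution $\max(L^k,L^m)$. Let $x$ be the minimal solution above this subsolution. The phases $x_n-2\pi kn$ are nondecreasing, and the phases $x_n-2\pi mn$ are nonincreasing. Both are bounded below. Lemma 2 shows that $x$ goes from $p_k$ to $p_m$. ∎

Motions that stick to the wall and are thrown off again add nothing new. If such a motion converges to $p_m$ or $z_m$, take its impact times from the last release onwards and precede them by a constant sequence. The result is a solution satisfying (10).

*Proof of Theorem 2(i).* The residuals for two restitution coefficients are related by

$$
R_n^{\gamma}(y)=R_n^{\gamma'}(y)-(\gamma-\gamma')\,v^-(y_{n-1},y_n).\tag{11}
$$

So a supersolution remains one when $\gamma$ increases. Also $q_m$ decreases, and condition (10) does not involve $\gamma$. By Lemma 4, an ascending connection persists for all larger $\gamma<1$. In particular, $p_j\to p_{j+1}$ for every $\gamma>\gamma_j$.

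Condition (10) for the pair $(k,m)$ implies the same condition for each pair $(j,j+1)$ with $k\le j<m$. Hence $p_k\to p_m$ implies $\gamma\ge\Gamma_{km}$.

Let $\gamma>\gamma'>\Gamma_{km}$. Take the connections $p_j\to p_{j+1}$ for $\gamma'$. Translate them and join each to the next at indices where both are very close to their common saddle. For $\gamma'$, the residuals at the junctions are arbitrarily small. Since $v^-$ is bounded away from zero there, (11) makes the joined sequence a supersolution for $\gamma$. It satisfies (10), so $p_k\to p_m$.

Now let $\gamma<\gamma'<\Gamma_{km}$. Suppose that an orbit $(t_n)_{n\ge0}$ starts within $\delta$ of $p_k$ and converges to $p_m$ or $z_m$. Extend it to $n<0$ by $L^k$. The residuals at $n=-1,0$ are $O(\delta)$, and all others vanish. For small $\delta$, Eq. (11) makes this a supersolution for $\gamma'$ that satisfies (10). This contradicts $\gamma'<\Gamma_{km}$. ∎

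*Proof of Theorem 2(ii).* Put $m=k+1$. Take the ascending orbit of Lemma 4 for a coefficient between $\gamma_k$ and $\gamma$. Keep it on $|n|\le N$, and continue it with steps exactly $2\pi k$ to the left and $2\pi m$ to the right.

For large $N$, Eq. (11) shows that the resulting sequence $y$ is a supersolution for $\gamma$ with strictly negative residuals. Write its two tails as $\eta_k+2\pi kn$ and $\eta_m+2\pi mn$.

Let $P$ be any sequence with $P_0=0$ and steps $2\pi k$ or $2\pi m$, in which equal steps come in runs of length at least $N_1$. Define $b$ as follows:

- Along a run of steps $2\pi j$, put $b_n=P_n+\eta_j$.
- Near an index $n_0$ where the step increases, put $b_n=P_{n_0}+y_{n-n_0}$.
- Near an index where the step decreases, take the minimum of the two adjacent straight pieces.

For large $N_1$ these prescriptions fit together. They give a supersolution with steps in $[2\pi k,2\pi m]$, whose distance from $P$ is bounded independently of $P$.

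In the same way, the descending orbit of Theorem 1, taken for a coefficient above $\gamma$, gives such a subsolution. After a shift by a multiple of $2\pi$ the two sequences are ordered. Lemma 1 then gives an orbit with $|t_n-P_n|\le C'$, where $C'$ is independent of $P$.

Choose $N_2\ge N_1$ with $2\pi N_2>4C'+1$, and prescribe the step freely on consecutive blocks of length $N_2$. Two orbits with different prescriptions on a block differ by more than $1/N_2$ in some flight time of that block. The entropy is therefore at least $(\log2)/N_2$.

Finally, let $P$ have steps $2\pi k$ except for one long run. The maximal solution has bounded, nondecreasing, nonconstant phases $t_n-2\pi kn$. Also $\eta_k\not\equiv\beta_k$, because $r_k(\eta_k)<0$. By Lemma 2, this orbit is homoclinic to $p_k$. Exchanging the two step sizes and using the minimal solution gives an orbit homoclinic to $p_m$. ∎

*Proof of Theorem 2(iii).* The lower bound in (9) comes from the condition $q_{k+1}<1$. For the upper bound, take

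$$
y_n=-\frac\pi2+\max\{2\pi kn,\ 2\pi(k+1)n\}.
$$

Its largest residual occurs at $n=0$ and equals $(k+1)\pi-\epsilon-\gamma(k\pi+\epsilon)$. When this is nonpositive we also have $q_{k+1}<1$, and Lemma 4 applies.

For the last assertion we compute residuals at $\gamma=1$. A *chain* is a sequence $(y_n)_{n\le N}$ with two properties:

- $R_n(y)<0$ for all $n<N$.
- For all sufficiently negative $n$, $y_n=\theta+2\pi kn$ with a fixed $\theta$ such that $\sin\theta<0$.

Let $g(t)$ be the supremum of $v^-(y_{N-1},y_N)$ over chains ending at $y_N=t$, or zero if there are none. The function $g$ is $2\pi$-periodic and lower semicontinuous.

Suppose first that $g$ is unbounded. Take a chain with very large final speed. Append an impact at phase $-\pi/2$ after a time between $2\pi(k+1)$ and $2\pi(k+2)$, and continue with steps $2\pi(k+1)$. The residual at the old endpoint is negative, and all later ones are at most $-\epsilon$.

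The residuals and the speeds of this sequence take only finitely many values. By (11), it is a supersolution for all $\gamma$ sufficiently close to 1. Lemma 4 gives $\gamma_k<1$.

Suppose now that $g$ is bounded. Consider the sets of flights

$$
O^+=\{(s,t):u^+(s,t)<g(s)\},\qquad O^-=\{(s,t):u^-(s,t)\le g(t)\}.
$$

A flight in $O^+$ extends some chain, so $O^+\subset O^-$. By (7), both sets have measure $\frac12\int_0^{2\pi}g^2$ per period with respect to $w\,ds\,dt$. Hence $O^-\setminus O^+$ has zero Lebesgue measure in the region $t-s\ge2\pi k$.

For $\theta\in(-\pi,0)$, the straight chain gives $g(\theta)\ge k\pi+f'(\theta)>k\pi-f'(\theta)$. We can therefore define $\Phi(\theta)\ge\theta+2\pi k$ and $\Psi(\theta)\le\theta-2\pi k$ by

$$
u^+(\theta,\Phi(\theta))=g(\theta)=u^-(\Psi(\theta),\theta).
$$

Let $\theta<\theta'$ lie in $(-\pi,0)$. We use the monotonicity given by (4) in two cases.

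- If $\Phi(\theta')<t<\Phi(\theta)$, then $(\theta,t)\in O^+\subset O^-$. It follows that $(\theta',t)\in O^-\setminus O^+$.
- If $\Psi(\theta')<s<\Psi(\theta)$, then $(s,\theta)\notin O^-$, so $(s,\theta)\notin O^+$. It follows that $(s,\theta')\in O^-\setminus O^+$.

By Fubini's theorem, for almost every $\theta'$ and all $\theta<\theta'$ we have $\Phi(\theta)\le\Phi(\theta')$ and $\Psi(\theta)\le\Psi(\theta')$. For such $\theta'$ and nearby $\theta<\theta'$, this gives

$$
u^+(\theta',\Phi(\theta))-u^+(\theta,\Phi(\theta))\le g(\theta')-g(\theta)\le u^-(\Psi(\theta),\theta')-u^-(\Psi(\theta),\theta).\tag{12}
$$

From (1),

$$
\partial_su^+=-\tfrac12+\frac{f[s,t]-f'(s)}T-f''(s),\qquad \partial_tu^-=\tfrac12+\frac{f[s,t]-f'(t)}T+f''(t).
$$

Divide (12) by $\theta'-\theta$ and let both points tend to $0$, where $f'=0$ and $f''=-\epsilon$. Since $|f[s,t]|\le2\epsilon/T$ and $T\ge2\pi k-o(1)$, we obtain

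$$
\epsilon-\frac12-\frac{\epsilon}{2\pi^2k^2}\le\frac12-\epsilon+\frac{\epsilon}{2\pi^2k^2}.
$$

Thus $g$ can be bounded only if $\epsilon\le1/[2-(\pi k)^{-2}]$. ∎

Some lower bound on $\epsilon$ is necessary. For fixed $k$ and small $\epsilon$, Moser's invariant curve theorem [16] gives the elastic mapping an invariant graph with mean flight time strictly between $2\pi k$ and $2\pi(k+1)$. For every $\gamma<1$, the region below this graph is forward invariant. By the twist (4), it contains $p_k$ and excludes $p_{k+1}$. In that case $\gamma_k=1$, although the descending connection exists whenever both saddles do.

### C. Basins of attraction

In this subsection $\epsilon\le1$, so $F$ is a diffeomorphism and all the points $z_j$ are sinks. Let $B_j$ be the basin of $z_j$, and let $B_0$ be the set of states that chatter to rest. A point on the boundary of at least three basins is called a Wada point [17,18].

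**Theorem 3.** *Let $\epsilon\le1$ and $q_m<1$. Let $\Omega$ be the basin of any attractor in $u>0$ that contains a periodic orbit with mean flight time less than $2\pi m$. Then $W^s(p_m)\subset\partial B_0\cap\partial\Omega$. In particular,*

$$
W^s(p_m)\subset\partial B_0\cap\partial B_1\cap\dots\cap\partial B_{m-1}.\tag{13}
$$

*The same inclusions hold for $W^s(p_k)$ whenever $k<m$ and $\gamma>\Gamma_{km}$.*

*Proof.* We treat both cases together by allowing $k=m$.

*The sticking basin.* Let $D=\{|t+\pi|<\pi/4,\ 0<u<u_0\}$. While the motion stays where $\cos t\le0$, we have

$$
T\le2u^+,\qquad |u^--u^+|=T^2\,|f[s,s,t,t]|\le T^2/6 .
$$

For small $u_0$, each impact therefore multiplies $u$ by at most $(1+\gamma)/2$. The total duration is at most $4u_0/(1-\gamma)<\pi/4$, so the motion does stay in that region. Hence $D\subset B_0$.

The chattering orbit of Theorem 1 accumulates at phase $-\pi$. So there is a point $\xi\in W^u(p_k)$ with $\xi$ and $F\xi$ both in $D$. As noted in Sec. III A, the attractor contains none of the saddles $p_j$. Thus $\Omega$ is disjoint from their stable manifolds, and it is also disjoint from $B_0$.

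*A loop.* Let $c$ be a path from $\xi$ to $p_m$. If $k=m$, take it in $W^u(p_m)$. If $k<m$, follow $W^u(p_k)$ to a heteroclinic point given by Theorem 2, and then follow $W^s(p_m)$.

Form a closed loop $\Lambda$ from a segment in $D$ joining $\xi$ to $F\xi$, the path $Fc$, and the reverse of $c$. We show that $\Lambda$ surrounds a point of the periodic orbit.

Let $(y_i)$ be the impact times of that orbit, and let $q$ be its period. Use the endpoints $(s,t)$ of a flight as coordinates, modulo simultaneous translation by $2\pi$. Put

$$
Z_i=(y_i,y_{i+1}),\qquad \lambda_i=\{s=y_i,\ t>y_{i+1}\},\qquad Q_i=\{s<y_i,\ t\ge y_{i+1}\}.
$$

The loop avoids the points $Z_i$. By (3) and (4),

$$
F^{-1}\lambda_{i+1}=\{t=y_{i+1},\ s<y_i\}.
$$

So the two rays $\lambda_i$ and $F^{-1}\lambda_{i+1}$ form the boundary of the quadrant $Q_i$.

Let $I(c)$ be the total signed number of times that $c$ crosses $\lambda_0,\dots,\lambda_{q-1}$, with the direction of increasing $s$ counted as positive. Points of a ray count as lying on its right. Let $\nu(z)$ be the number of $2\pi$-translates of $Q_0,\dots,Q_{q-1}$ that contain a given lift of $z$.

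A positive crossing by $c$ is an exit from a quadrant. A positive crossing by $Fc$ corresponds to an entry of $c$ into a quadrant. Therefore

$$
I(Fc)-I(c)=\nu(p_m)-\nu(\xi).
$$

Take $u_0$ so small that flights in $D$ are shorter than all flights of the periodic orbit. Then $\nu(\xi)=0$, and the segment in $D$ meets no ray.

By the assumption on the mean flight time, $L^m_n-y_n\to\pm\infty$ as $n\to\pm\infty$. So there is an $n$ with $L^m_n<y_n$ and $L^m_{n+1}\ge y_{n+1}$, which means $\nu(p_m)\ge1$. Hence $I(\Lambda)\ne0$.

Collapse the circle $u=0$ to a point, which turns the annulus into a plane. The intersection number of $\Lambda$ with $\lambda_i$ is then, up to sign, its winding number about $Z_i$. Thus some $Z_i$ lies in a bounded component of the complement of $\Lambda$. This component has finite area.

*Area.* The component of $\Omega$ containing $Z_i$ is open and is mapped onto itself by $F^q$. Since $F^q$ multiplies areas by $\gamma^{2q}<1$, this component has infinite area. It must therefore meet $\Lambda$. It avoids $D$ and $W^s(p_m)$, so it meets $W^u(p_k)$.

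We have shown that $W^u(p_k)$ meets both $\Omega$ and the interior of $B_0$. By the inclination lemma, the iterates of any short arc transverse to $W^s(p_k)$ accumulate on all of $W^u(p_k)$. Every such arc therefore meets both basins. Since $W^s(p_k)$ is disjoint from them, it lies on both boundaries. ∎

For $m\ge3$, the whole stable manifold of $p_m$ thus consists of Wada points. For example, at the values $\epsilon=1$, $\gamma=0.95$ of Fig. 3 in [1], we have $q_m<1$ for $m\le12$. Every point of $W^s(p_{12})$ then borders at least twelve basins. For any fixed $\epsilon\le1$, the number of basins in (13) can be made arbitrarily large by taking $\gamma$ close to 1.

The crises also change the basin boundaries. Let $j>k$. For $\gamma<\Gamma_{kj}$, Theorem 2 shows that $W^s(p_k)$ is disjoint from the closure of $B_j$. For $\gamma>\Gamma_{k,j+1}$, Theorem 3 shows that it lies entirely in $\partial B_j$.

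## IV. Final Remarks and Conclusions

We have determined the connections between the regular period-one saddles of the exact dissipative bouncing ball, except at the threshold values themselves. Every descending connection exists for every restitution coefficient, and the chain continues down to the wall. This proves the intertwining conjectured in [1], and shows that only an attractor reaching the wall can absorb one of these saddles.

An ascending connection exists above one critical restitution coefficient and is absent below it. Beyond this threshold there are homoclinic orbits and chaos. For $\epsilon\le1$, the stable manifold of each saddle borders the sticking basin and the basin of every slower periodic sink.

Several questions remain open. The threshold $\gamma_k$ concerns transitions between different resonances. A first homoclinic tangency within one resonance may occur earlier, and we do not claim that it is unique. We have not treated the period-three impact crisis reported in [1]. Extending Theorem 3 to $\epsilon>1$ would require carrying the loop argument through grazing impacts.
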